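\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\ind{\mathbb I}
\newcommand\Cb{\mathbb C}
\newcommand\Db{\mathbb D}
\newcommand\Gb{\mathbb G}
\newcommand\Kb{\mathbb K}
\newcommand\Fc{\mathcal F}
\newcommand\weak{\rightsquigarrow}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Ranks square the rate:\\ empirical copula processes under long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
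\maketitle

\begin{abstract}
Limit theorems for the empirical copula of a time series are usually deduced from the ordinary empirical process by the delta method. We show that in the standard long memory models this gives the limit zero, and we find the true asymptotics. The data are driven, through unknown monotone transformations or through their volatilities, by a multivariate linear process with arbitrary square summable coefficients. If its autocovariances are square summable, the empirical copula is asymptotically Gaussian at the rate $\sqrt n$ and the block bootstrap is consistent, even when the ordinary empirical process diverges. Otherwise the error is asymptotically linear in the latent sample covariance matrix. For Hurst index $H$ the error has order $\max(n^{-1/2},n^{2H-2})$, with a logarithm at $H=3/4$, against $n^{H-1}$ when the true margins are plugged in. For $H>3/4$ no estimator has a better worst-case rate. We construct confidence bands that need no knowledge of $H$, and we show that the usual versions of the sequential process have different rates.
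\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be observations of a strictly stationary $d$-variate time series, $d\ge2$, with continuous marginal distribution functions $F_1,\dots,F_d$. The copula $C$ of $X_t$ is the distribution function of $U_t=(F_1(X_{t1}),\dots,F_d(X_{td}))$ [Sklar (1959)]. With known margins one could estimate it by the empirical distribution function $G_n$ of $U_1,\dots,U_n$. In practice one uses the empirical copula
\[
C_n(u)=F_n(F_{n1}^-(u_1),\dots,F_{nd}^-(u_d)),\qquad u\in[0,1]^d,
\]
where $F_n$ and $F_{nj}$ are the joint and marginal empirical distribution functions of the data and $^-$ denotes the generalized inverse. It depends on the ranks only. Most rank-based inference on dependence rests on the empirical copula process $\Cb_n=\sqrt n(C_n-C)$.

Under short memory this process is well understood; see R\"uschendorf (1976), Fermanian et al.\ (2004), Segers (2012) and B\"ucher, Segers and Volgushev (2014). B\"ucher and Volgushev (2013) proved that $C_n$ is a Hadamard-differentiable function of $G_n$ under a mild condition on $C$. Limit theorems and bootstrap results for $G_n$ therefore carry over to $C_n$, at the same rate.

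Much less is known under long memory, which is common in hydrology and in financial volatility. Here $G_n$ converges slowly [Dehling and Taqqu (1989), Marinucci (2005), Buchsteiner (2018)]. In their Remark 2.6, B\"ucher and Volgushev point out that their method transfers any such result to $C_n$. Simayi (2018) obtains Hermite-type limits for subordinated Gaussian sequences at the rate of $G_n$. But for fractional ARIMA processes, their monotone transformations and long memory volatility models, the limit of $C_n$ at that rate is identically zero. To first order, long memory moves the whole sample by a random shift or change of scale, and ranks do not see this. To our knowledge, the rate and the limit of the empirical copula process in these models have been unknown.

Our first purpose is to determine them. Let $\Gamma$ be the autocovariance function of the driving linear process. We prove the following dichotomy, with no assumption on the rate or the regularity of its decay.
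\begin{itemize}
\item If $\sum_k|\Gamma(k)|^2<\infty$, then $\Cb_n$ has a Gaussian limit of the same form as under short memory.
\item Otherwise $C_n-C$ is, to first order, an explicit linear function of the error of the latent sample covariance matrix.
\end{itemize}
The summability condition cannot be weakened. For Hurst index $H$, the errors have the following orders.
\[
\begin{array}{l|ccc}
 & 1/2<H<3/4 & H=3/4 & 3/4<H<1\\ \hline
G_n-C & n^{H-1} & n^{-1/4} & n^{H-1}\\
C_n-C & n^{-1/2} & (n^{-1}\log n)^{1/2} & n^{2H-2}
\end{array}
\]
For independent data, estimating the margins can reduce the variance by a constant factor [Genest and Segers (2010)]. Under long memory it improves the rate.

Our second purpose is inference. The block bootstrap fails for means of long memory data [Lahiri (1993)], yet we show that it is consistent for $\Cb_n$ in the whole square summable regime. We also give confidence bands that are asymptotically exact in all three regimes. Finally, the sequential processes built from the ranks of the full sample diverge, whereas the process built from ranks within subsamples keeps its short memory limit.

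Related effects are known in other problems. Square summability of $\Gamma$ governs sample autocovariances [Hannan (1976), Hosking (1996)]. Leading terms cancel in univariate empirical processes with an estimated mean [Kulik (2009), Koul and Surgailis (2010)]. For Gaussian data they also cancel in some $U$-processes [L\'evy-Leduc et al.\ (2011)] and ordinal pattern statistics [N\"u{\ss}gen and Schnurr (2021)]. Our main tool is an expansion of the kind introduced by Ho and Hsing (1996) and refined by Wu (2003). Those results are univariate and restrict the absolute values of the coefficients. Betken et al.\ (2025) give a multivariate first-order expansion at a fixed argument. We need a third-order remainder bound that is multivariate, uniform and expressed through $\Gamma$ alone. We obtain it from a vector-valued Poincar\'e inequality, whose proof adapts an idea of Ivanisvili, van Handel and Volberg (2020).

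Section 2 treats the empirical copula process and resampling, with the proofs at its end. Section 3 treats the sequential processes.

\section{The empirical copula process}

\subsection{Weak convergence of the empirical copula process}

We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean norm and inner product of vectors, matrices and tensors. Further, $\|\cdot\|_q$ is the $L^q$-norm of a random variable and $\|\cdot\|_\infty$ is the supremum norm. The constant $K$ may change from line to line.

\begin{cond}\label{c:lin}
The pairs $(\varepsilon_t,Z_t)_{t\in\mathbb Z}$ are i.i.d. The vector $\varepsilon_0\in\R^r$ is centered, has identity covariance matrix and satisfies $\E|\varepsilon_0|^{2q_0}<\infty$ for some $q_0>2$. The latent process is
\[
Y_t=\sum_{j\ge1}A_j\varepsilon_{t-j}\in\R^p,\qquad \sum_j|A_j|^2<\infty .
\]
For some $J$, the vector $V=\sum_{j\le J}A_j\varepsilon_{-j}$ has a density $v\in C^4$ whose derivatives of order $0,\dots,4$ are bounded and integrable against $1+|y|$.
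\end{cond}

The last requirement holds for Gaussian innovations if $Y_0$ is nonsingular. It also holds if infinitely many $A_j$ are invertible and the characteristic function of $\varepsilon_0$ decays like some negative power, the assumption of Giraitis and Surgailis (1999). Indeed, for large $J$ Fourier inversion then bounds any given number $N$ of derivatives of $v$. By interpolation, the integrals of the first four over a unit cube $Q$ are at most $K\,\Prob(V\in Q)^{1-4/N}$. For large $N$, H\"older's inequality and $\E|V|^4<\infty$ give the integrability.

\begin{cond}\label{c:eq}
The observations are $X_t=\Xi(Y_t,Z_t)$ for a measurable map $\Xi$, and their margins $F_j$ are continuous. Put $U_j(y,z)=F_j(\Xi_j(y,z))$. For each $j$ and each $y\in\R^p$ there is an increasing bijection $h_{j,y}$ of $[0,1]$ with $U_j(y'+y,z)=h_{j,y}(U_j(y',z))$ for all $y',z$.
\end{cond}

In words, a shift of the latent process changes the margins but not the copula. The third condition is the usual one of Segers (2012).

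\begin{cond}\label{c:pd}
For each $j$, the derivative $\partial_jC$ exists and is continuous on $\{u\in[0,1]^d:0<u_j<1\}$. Elsewhere we set it to zero.
\end{cond}

\begin{example}\label{ex}
Let Condition \ref{c:lin} hold with $p=d$, and let the marginal densities $\psi_j$ of $Y_0$ be positive.

a) \emph{Transformed linear processes.} Let $X_{tj}=g_j(Y_{tj})$ with unknown strictly increasing functions $g_j$. This covers vector fractional ARIMA models and Gaussian copula time series with arbitrary continuous margins. Condition \ref{c:eq} clearly holds. So does Condition \ref{c:pd}, because the density of $Y_0$ has an integrable gradient.

b) \emph{Long memory volatility.} Let $X_{tj}=e^{Y_{tj}}Z_{tj}$ with $\Prob(Z_{tj}=0)=0$. Since $Z_t$ and $\varepsilon_t$ may be dependent, this includes multivariate versions of the models of Breidt et al.\ (1998) and of Bollerslev and Mikkelsen (1996). Condition \ref{c:eq} holds with $h_{j,y}(u)=F_j(e^{y_j}F_j^-(u))$ on $(0,1)$. Condition \ref{c:pd} holds, for instance, if $Y_0$ and $Z_0$ are nonsingular Gaussian vectors.
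\end{example}

We recall the result of B\"ucher and Volgushev (2013, Theorem 2.4). For a distribution function $G$ on $[0,1]^d$ whose margins $G_j$ vanish at zero, let $\Phi(G)=G(G_1^-,\dots,G_d^-)$. Then $C_n=\Phi(G_n)$ almost surely. Let $\Db_0$ be the space of continuous functions that vanish at $(1,\dots,1)$ and wherever a coordinate is zero. Under Condition \ref{c:pd}, $\Phi$ is Hadamard-differentiable at $C$ tangentially to $\Db_0$, with derivative
\[
\Phi_C'(\alpha)(u)=\alpha(u)-\sum_{j=1}^d\partial_jC(u)\,\alpha(u^{(j)}),\qquad u^{(j)}=(1,\dots,1,u_j,1,\dots,1).
\]
Suppose that $a_n\to\infty$ and that $a_n(G^{(n)}-C)$ is asymptotically tight with all limit points in $\Db_0$. The delta method [van der Vaart and Wellner (1996), Theorem 3.9.4], applied along subsequences, gives
\begin{equation}\label{delta}
\Phi(G^{(n)})-C=\Phi_C'(G^{(n)}-C)+o_\Prob(1/a_n)\qquad\text{in supremum norm.}
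\end{equation}

Next we state the expansion on which our results rest. Put $\Gamma(k)=\E Y_kY_0^\top$, $\Sigma=\Gamma(0)$ and
\[
\sigma_{n,m}^2=\sum_{|k|<n}|\Gamma(k)|^m,\qquad \rho_n=\sigma_{n,2}/\sqrt n .
\]
Since $\Gamma(k)\to0$, we have $\rho_n\to0$. Define
\[
Y_t^{[0]}=1,\qquad Y_t^{[1]}=Y_t,\qquad Y_t^{[2]}=\sum_{j<j'}A_j\varepsilon_{t-j}\otimes A_{j'}\varepsilon_{t-j'} .
\]
For a bounded measurable $f$, let $\varphi_f(y)=\E f(Y_0+y,Z_0)$ and
\[
\xi_{t,m}(f)=f(Y_t,Z_t)-\sum_{k=0}^{m-1}\ip{\nabla^k\varphi_f(0)}{Y_t^{[k]}},\qquad m\in\{2,3\}.
\]
Let $\nu$ be the probability measure proportional to $(1+|y|)^{-p-1}dy\,\Prob(Z_0\in dz)$. Suprema that are not measurable are replaced by their measurable majorants.

\begin{theorem}\label{t:red}
Assume Condition \ref{c:lin}. Let $\Fc$ be a class of measurable functions with values in $[-1,1]$ that can be covered, for some $\omega$, by $O(\delta^{-\omega})$ brackets of $L^1(\nu)$-size $\delta$. Put $\Fc_\delta=\{f\in\Fc:\nu|f|\le\delta\}$. There are $q>2$, $\kappa>0$ and $K$ such that the following holds for $m\in\{2,3\}$, all $n$ and all $\delta\in(0,1]$.

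a) For all $w\in\R^n$, with $|w|_\infty=\max_t|w_t|$,
\[
\Big\|\sup_{f\in\Fc_\delta}\Big|\sum_{t=1}^nw_t\xi_{t,m}(f)\Big|\Big\|_q\le K\big(\delta^\kappa\sigma_{n,m}|w|+\log^2(2n)\,|w|_\infty\big).
\]

b) We have
\[
\Big\|\max_{k\le n}\sup_{f\in\Fc_\delta}\Big|\sum_{t=1}^k\xi_{t,m}(f)\Big|\Big\|_q\le K\big(\delta^\kappa\sigma_{n,m}\sqrt n+n^{1/q}\big).
\]

c) If $\sum_k|\Gamma(k)|^2<\infty$, then $\Kb_n(s,f)=n^{-1/2}\sum_{t\le ns}\xi_{t,2}(f)$ converges weakly in $\ell^\infty([0,1]\times\Fc)$ to a centered Gaussian process $\Kb$, and the covariances converge. The limit has independent, stationary increments in $s$. Its paths are uniformly continuous for $|s-s'|+\nu|f-f'|$.
\end{theorem}

We apply this to $f_u(y,z)=\ind\{U_j(y,z)\le u_j\text{ for all }j\}$ and write $\varphi_u$ for $\varphi_{f_u}$. Let $\bar Y_n$ be the mean of $Y_1,\dots,Y_n$, and put
\begin{gather*}
\hat\Sigma_n=\frac1n\sum_{t=1}^n(Y_t-\bar Y_n)(Y_t-\bar Y_n)^\top,\qquad
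\Lambda(u)=\frac12\Big\{\nabla^2\varphi_u(0)-\sum_j\partial_jC(u)\nabla^2\varphi_{u^{(j)}}(0)\Big\},\\
\ell_t(u)=\ind\{U_t\le u\}-C(u)-\sum_j\partial_jC(u)\big(\ind\{U_{tj}\le u_j\}-u_j\big).
\end{gather*}
In Example \ref{ex} a), the chain rule shows that $\Lambda$ is a weighted Hessian of the copula. If $x_j$ is the $u_j$-quantile of $Y_{0j}$, then
\begin{equation}\label{hess}
\Lambda_{jk}(u)=\tfrac12\psi_j(x_j)\psi_k(x_k)\,\partial_j\partial_kC(u),\qquad u\in(0,1)^d .
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{t:main}
Assume Conditions \ref{c:lin}--\ref{c:pd}.

a) If $\sum_k|\Gamma(k)|^2<\infty$, then
\[
\Cb_n=n^{-1/2}\sum_{t=1}^n\ell_t+o_\Prob(1)\weak\Gb_C\qquad\text{in }\ell^\infty([0,1]^d).
\]
Here $\Gb_C$ is a centered Gaussian process with continuous paths and covariance function $\lim_nn^{-1}\sum_{t,t'\le n}\E\,\ell_t(u)\ell_{t'}(u')$.

b) If $\sum_k|\Gamma(k)|^2=\infty$, then $\hat\Sigma_n-\Sigma=O_\Prob(\rho_n)$ and
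\[
\sup_{u\in[0,1]^d}\big|C_n(u)-C(u)-\ip{\Lambda(u)}{\hat\Sigma_n-\Sigma}\big|=o_\Prob(\rho_n).
\]
\end{theorem}

The theorem allows components with different memory, seasonal long memory and irregular coefficients. To make the limits explicit, consider the classical case
\begin{equation}\label{power}
A_j=j^{H-3/2}(A+o(1)),\qquad A\ne0,\quad \tfrac12<H<1 .
\end{equation}
Then $\Gamma(k)\sim c_HAA^\top k^{2H-2}$ as $k\to\infty$, where $c_H=\int_0^\infty\{x(1+x)\}^{H-3/2}dx$. Let $W$ be a two-sided $r$-dimensional Brownian motion and $k_\tau(x)=(\tau-x)_+^{H-3/2}$. For an interval $I$, define
\[
\mu_I=\frac1{|I|}\int\Big(\int_Ik_\tau(x)\,d\tau\Big)dW(x),\qquad
\mathcal K_I(x,x')=\int_Ik_\tau(x)k_\tau(x')\,d\tau .
\]
For $H>3/4$, define the Rosenblatt-type matrix
\[
R_I=\frac1{|I|}\iint\mathcal K_I(x,x')\,dW(x)\,dW(x')^\top-\mu_I\mu_I^\top ,
\]
where the double integral is of Wiener--It\^o type.

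\begin{corollary}\label{cor}
Assume Conditions \ref{c:lin}--\ref{c:pd} and \eqref{power}. Put $S(u)=A^\top\Lambda(u)A$, and let $\mathcal N$ be an $r\times r$ matrix of independent standard normal variables. Then, in $\ell^\infty([0,1]^d)$,
\begin{align*}
\sqrt n\,(C_n-C)&\weak\Gb_C&&\text{if }H<3/4,\\
\sqrt{n/\log n}\,(C_n-C)&\weak2c_H\ip{S(\cdot)}{\mathcal N}&&\text{if }H=3/4,\\
n^{2-2H}(C_n-C)&\weak\ip{S(\cdot)}{R_{[0,1]}}&&\text{if }H>3/4 .
\end{align*}
In all three cases, $n^{1-H}(G_n-C)\weak\ip{\nabla\varphi_\cdot(0)}{A\mu_{[0,1]}}$.
\end{corollary}

In Example \ref{ex} a) the last limit is never identically zero. If $A$ has rank $d$, then $S$ is not identically zero either, because $\partial_1\partial_2C$ in \eqref{hess} is not. The threshold $H=3/4$ is thus exact for every such model. The next result shows that the condition in Theorem \ref{t:main} a) is also sharp without regular variation, and that the rate $n^{2H-2}$ is optimal.

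\begin{proposition}\label{p:sharp}
a) In Example \ref{ex} a), let $Y$ consist of two independent copies of a scalar linear process with autocovariances $\gamma(k)=O(k^{-c})$ for some $c>0$. Then $\|\Cb_n\|_\infty=O_\Prob(1)$ if and only if $\sum_k\gamma(k)^2<\infty$.

b) Let $3/4<H<1$. There are $K,c>0$ with the following property. For every $n\ge2$ and every estimator $\hat C_n$ based on $Y_1,\dots,Y_n$, there is a bivariate Gaussian process $Y$ with standard normal margins which satisfies Condition \ref{c:lin}, $|\Gamma(k)|\le K(1+|k|)^{2H-2}$ and
\[
\Prob\big(|\hat C_n(\tfrac12,\tfrac12)-C(\tfrac12,\tfrac12)|\ge cn^{2H-2}\big)\ge\tfrac14 .
\]
\end{proposition}

\begin{remark}
a) We show in \eqref{zero} that $\Phi_C'$ annihilates the limit of $n^{1-H}(G_n-C)$. This is why the delta method alone gives the limit zero.

b) Condition \ref{c:eq} is what forces this cancellation. If long memory acts on the dependence itself, Theorem \ref{t:red} still applies, but its linear term need not cancel. If $S\equiv0$, Corollary \ref{cor} gives only an upper bound for $H\ge3/4$.

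c) The results pass to smooth functionals of $C$. For example, Spearman's rho is asymptotically normal at the rate $\sqrt n$ whenever $\sum_k|\Gamma(k)|^2<\infty$.
\end{remark}

\subsection{Resampling the empirical copula process}

We first consider the moving block bootstrap of K\"unsch (1989). For simplicity, let the block length $l$ divide $n$. Draw $n/l$ blocks with replacement from the $n-l+1$ blocks of $l$ consecutive observations, and let $C_n^*$ be the empirical copula of the resulting sample.

\begin{theorem}\label{t:boot}
Assume Conditions \ref{c:lin}--\ref{c:pd} and $\sum_k|\Gamma(k)|^2<\infty$. If $l\to\infty$ and $l/n\to0$, then $\sqrt n(C_n^*-C_n)$ converges weakly to $\Gb_C$ in $\ell^\infty([0,1]^d)$, conditionally on the data in probability.
\end{theorem}

This does not follow from the delta method for the bootstrap, since $\sqrt n(G_n-C)$ need not be tight.

To cover all regimes we use subsampling of a self-normalized statistic, in the tradition of Hall et al.\ (1998) and Bai and Taqqu (2017). For an interval $I$ of time points, let $C_I$ be the empirical copula of $(X_t)_{t\in I}$. Let $I'$ and $I''$ be the first and last $\lfloor|I|/2\rfloor$ points of $I$, and put $D_I=\|C_{I'}-C_{I''}\|_\infty$. Let $I_1,\dots,I_N$ be consecutive blocks of length $l$, with $N=\lfloor n/l\rfloor$. For $\alpha\in(0,1)$, let $\hat c$ be the empirical $(1-\alpha)$-quantile of the ratios $\|C_{I_i}-C_n\|_\infty/D_{I_i}$, where $x/0=\infty$.

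\begin{theorem}\label{t:band}
Assume Conditions \ref{c:lin}--\ref{c:pd}. Suppose that either $\sum_k|\Gamma(k)|^2<\infty$ and $\Gb_C\not\equiv0$, or \eqref{power} holds with $H\ge3/4$ and $S\not\equiv0$. If $l\to\infty$ and $l/n\to0$, then
\[
\Prob\big(\|C_n-C\|_\infty\le\hat c\,D_{\{1,\dots,n\}}\big)\to1-\alpha .
\]
\end{theorem}

The band uses only ranks. It requires neither an estimate of $H$ nor a decision between short and long memory.

\subsection{Proof of Theorem \ref{t:red}}

We may assume $q_0\le3$. Fix $\eta\in(0,1)$ so small that the number $q$ defined by $1/q=\eta/4+1/q_0$ exceeds $2$.

Let $\varepsilon=(\varepsilon_i)$ be a finite family of innovations, and let $\varepsilon'$ be an independent copy. Write $\varepsilon^{i\to x}$ for $\varepsilon$ with its $i$th entry replaced by $x$. Let $F=(F_1,\dots,F_N)$ be a function of $\varepsilon$ whose components take values in a Euclidean space. Put
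\[
\partial_iF=F(\varepsilon^{i\to\varepsilon_i'})-F(\varepsilon^{i\to0}),\qquad \partial F_a=(\partial_iF_a)_i,\qquad
\|F\|_{q,q'}=\Big\|\Big(\sum_{a}|F_a|^{q'}\Big)^{1/q'}\Big\|_q .
\]

\begin{lemma}\label{l:poin}
If $q'\ge q$ and $\|F\|_{q,q'}<\infty$, then $\|F-\E F\|_{q,q'}\le K\|\partial F\|_{q,q'}$, where $K$ depends only on $q'$.
\end{lemma}

\begin{proof}
Let $\beta_i$ be independent Bernoulli variables with mean $\tau$. Obtain $(\tilde\varepsilon,\tilde\varepsilon')$ from $(\varepsilon,\varepsilon')$ by swapping $\varepsilon_i$ and $\varepsilon_i'$ whenever $\beta_i=0$. This pair has the law of $(\varepsilon,\varepsilon')$ and is independent of $\beta$. The polynomial $P(\tau)=\E[F(\tilde\varepsilon)\mid\varepsilon]$ satisfies $P(1)=F$ and $P(0)=\E F$. Moreover,
\[
P'(\tau)=\sum_i\E\big[F(\tilde\varepsilon^{\,i\to\varepsilon_i})-F(\tilde\varepsilon^{\,i\to\varepsilon_i'})\bigm|\varepsilon\big]
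=\frac1{\tau(1-\tau)}\,\E\Big[\sum_i(\tau-\beta_i)\,\partial_iF(\tilde\varepsilon,\tilde\varepsilon')\Bigm|\varepsilon\Big],
\]
where the second equality follows by averaging the $i$th term over $\beta_i$. For fixed vectors $x_i$, the Marcinkiewicz--Zygmund inequality in Hilbert space and Jensen's inequality give
\[
\E\Big|\sum_i(\tau-\beta_i)x_i\Big|^{q'}\le K\,\E\Big(\sum_i(\tau-\beta_i)^2|x_i|^2\Big)^{q'/2}\le K\tau(1-\tau)\Big(\sum_i|x_i|^2\Big)^{q'/2}.
\]
Since $q\le q'$, Jensen's inequality yields $\|P'(\tau)\|_{q,q'}\le K\{\tau(1-\tau)\}^{1/q'-1}\|\partial F\|_{q,q'}$. Now integrate over $\tau\in(0,1)$.
\end{proof}

Next let $T_t=\sum_jB_j\varepsilon_{t-j}$ be any linear process with $\sum_j|B_j|^2\le\bar b$. Denote its autocovariances by $\Gamma_T$, and define $T_t^{[k]}$ like $Y_t^{[k]}$. For bounded $g\in C^{m+1}$, put
\[
[g]=\max_{1\le k\le m+1}\sup_y\frac{|\nabla^kg(y)|}{(1+|y|)^\eta},\qquad
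\chi_t(g)=g(T_t)-\sum_{k<m}\ip{\E\nabla^kg(T_0)}{T_t^{[k]}} .
\]

\begin{lemma}\label{l:smooth}
For $m\in\{2,3\}$ and $q'\ge q$,
\[
\Big\|\max_{a\le N}\Big|\sum_{t=1}^nw_t\chi_t(g_a)\Big|\Big\|_q\le KN^{1/q'}\max_a[g_a]\;|w|\Big(1+\sum_{|k|<n}|\Gamma_T(k)|^m\Big)^{1/2}.
\]
The constant depends only on $q'$, $\bar b$, $\eta$, $q_0$, the dimensions and the law of $\varepsilon_0$.
\end{lemma}

\begin{proof}
Since $n$ is fixed, Fatou's lemma allows us to assume that only finitely many $B_j$ are nonzero. Let $\max_a[g_a]=1$, $b_j=|B_j|$ and $F_a=\sum_tw_t\chi_t(g_a)$, so that $\E F=0$. Let $\varepsilon^1,\dots,\varepsilon^m$ be independent copies of $\varepsilon$. Obtain $\partial^kF$ by applying $\partial$ to $F$ successively with the copies $\varepsilon^1,\dots,\varepsilon^k$. Write $\E_\varepsilon$ for the expectation given the copies. Repeated use of Lemma \ref{l:poin}, conditionally on the copies, gives
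\begin{equation}\label{iter}
\|F\|_{q,q'}\le K\sum_{k=1}^{m-1}\|\E_\varepsilon\partial^kF\|_{q,q'}+K\|\partial^mF\|_{q,q'} .
\end{equation}

The entries of $\partial^kF_a$ are indexed by $\mathbf i=(i_1,\dots,i_k)$ and vanish unless these indices are distinct. For distinct indices, put
\[
x_{tl}=B_{t-i_l}\varepsilon^l_{i_l},\qquad \Delta_t=\sum_lb_{t-i_l}\big(|\varepsilon_{i_l}|+|\varepsilon^l_{i_l}|\big).
\]
The $k$-fold difference of $g_a(T_t)$ is an average of $\nabla^kg_a(y)[x_{t1},\dots,x_{tk}]$ over points $y$ within distance $\Delta_t$ of $T_t$. Hence it equals $\nabla^kg_a(T_t)[x_{t1},\dots,x_{tk}]$, up to an error of at most
\[
e_{t\mathbf i}=(1+|T_t|+\Delta_t)^\eta\,\Delta_t\prod_l|x_{tl}| .
\]
Each innovation occurs in $\Delta_t\prod_l|x_{tl}|$ with power at most two. H\"older's inequality with the exponents $4/\eta$ and $q_0$ thus gives $\|e_{t\mathbf i}\|_q\le K\sum_lb_{t-i_l}\prod_{l'}b_{t-i_{l'}}$. Put $c(k)=\sum_jb_j^2b_{j+k}^2$. Then $\sum_kc(k)\le\bar b^2$, and also $\sum_jb_jb_{j+k}\le\bar b$. By Minkowski's inequality,
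\begin{equation}\label{err}
\Big\|\Big(\sum_{\mathbf i}\Big(\sum_t|w_t|e_{t\mathbf i}\Big)^2\Big)^{1/2}\Big\|_q^2\le K\sum_{t,t'}|w_tw_{t'}|\,c(t-t')\le K|w|^2 .
\end{equation}

Now apply $\partial^k$ to the subtracted forms in $\chi_t(g_a)$. Those of degree below $k$ vanish, and those of degree above $k$ are centered under $\E_\varepsilon$. The form of degree $k$ becomes $\E\nabla^kg_a(T_0)[x_{t1},\dots,x_{tk}]$. For $k<m$, only the errors therefore remain in $\E_\varepsilon\partial^kF$. By \eqref{err}, these terms contribute at most $KN^{1/q'}|w|$ to \eqref{iter}. The same holds for the errors in $\partial^mF$.

It remains to bound the main term of $\partial^mF$. Put $\hat\Gamma^l_{tt'}=\sum_iB_{t-i}\varepsilon_i^l(\varepsilon_i^l)^\top B_{t'-i}^\top$. Summing over all $\mathbf i$, distinct or not, we get
\begin{align*}
\sum_{\mathbf i}\Big(\sum_tw_t\nabla^mg_a(T_t)[x_{t1},\dots,x_{tm}]\Big)^2
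&=\sum_{t,t'}w_tw_{t'}\ip{\nabla^mg_a(T_t)}{(\hat\Gamma^1_{tt'}\otimes\dots\otimes\hat\Gamma^m_{tt'})\nabla^mg_a(T_{t'})}\\
&\le\sum_{t,t'}|w_tw_{t'}|(1+|T_t|)^\eta(1+|T_{t'}|)^\eta\prod_l|\hat\Gamma^l_{tt'}| .
\end{align*}
The bound does not depend on $a$. The matrices $\hat\Gamma^l_{tt'}$ are independent of each other and of $T$. They have mean $\Gamma_T(t-t')$ and variance at most $Kc(t-t')$. As $q/2\le2$, the $L^{q/2}$-norm of the bound is at most
\[
K\sum_{t,t'}|w_tw_{t'}|\big(|\Gamma_T(t-t')|+c(t-t')^{1/2}\big)^m\le K|w|^2\Big(1+\sum_{|k|<n}|\Gamma_T(k)|^m\Big),
\]
where we used $m\ge2$. Inserting this into \eqref{iter} completes the proof.
\end{proof}

We now prove Theorem \ref{t:red} in five steps.

\medskip\noindent\emph{Step 1: smoothing.}
From now on, $T_t=\sum_{j>J}A_j\varepsilon_{t-j}$ and $g_f(y)=\E f(V+y,Z_0)$. Let $\mathcal A_t$ be the $\sigma$-field generated by the pairs $(\varepsilon_i,Z_i)$, $i\le t$. Then
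\[
\E[f(Y_t,Z_t)\mid\mathcal A_{t-J-1}]=g_f(T_t),\qquad \varphi_f(y)=\E g_f(T_0+y).
\]
Let $|f|\le2$ and $0\le k\le4$. We have $|\nabla^kg_f(y)|\le\int\E|f(x,Z_0)|\,|\nabla^kv(x-y)|\,dx\le K$. Splitting the integral at $|x-y|=R\ge1$ also gives the bound $K\{R(1+|y|)\}^{p+1}\nu|f|+K/R$. Optimize over $R$ and take a geometric mean of the two bounds. With $4\kappa=\eta/\{(p+1)(p+2)\}$, this yields
\begin{equation}\label{smooth}
|\nabla^kg_f(y)|+|\nabla^k\varphi_f(y)|\le K\min\{1,(1+|y|)^\eta(\nu|f|)^{4\kappa}\}.
\end{equation}
With $\zeta_t(f)=f(Y_t,Z_t)-g_f(T_t)$, we can write
\begin{equation}\label{dec}
\xi_{t,m}(f)=\zeta_t(f)-\sum_{k=1}^{m-1}\ip{\nabla^k\varphi_f(0)}{Y_t^{[k]}-T_t^{[k]}}+\chi_t(g_f).
\end{equation}

\noindent\emph{Step 2: finite families.}
Let $|f_a|\le2$ and $\nu|f_a|\le\delta$ for $a\le N$. We claim that, for every $q'\ge q$,
\begin{equation}\label{fin}
\Big\|\max_a\Big|\sum_tw_t\xi_{t,m}(f_a)\Big|\Big\|_q\le KN^{1/q'}\delta^{2\kappa}\sigma_{n,m}|w|+K\log(2N)\,|w|_\infty .
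\end{equation}
For the last term of \eqref{dec}, use Lemma \ref{l:smooth} and \eqref{smooth}. Note that $|\Gamma_T(k)-\Gamma(k)|\le K\sum_{j\le J}|A_{j+|k|}|$ is square summable, and that $\sigma_{n,m}$ is bounded away from zero.

The other terms of \eqref{dec} are martingale differences along each residue class modulo $J+1$, so we may restrict $t$ to one class. Burkholder's inequality gives $\|\sum_tw_t(Y_t^{[k]}-T_t^{[k]})\|_q\le K|w|$. Together with \eqref{smooth}, this settles the middle term.

The martingales $L_a=\sum_tw_t\zeta_t(f_a)$ have increments bounded by $4|w|_\infty$. By \eqref{smooth}, their predictable variations are at most $D=K\delta^{4\kappa}\sum_tw_t^2(1+|T_t|)^\eta$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E\exp(\pm\theta L_a-\theta^2D)\le1$ whenever $0<4\theta|w|_\infty\le1$. Therefore
\[
\Prob\big(\theta\max_a|L_a|>\theta^2D+\log(2N)+x\big)\le e^{-x},
\]
and so $\|\max_a|L_a|\|_q\le\theta\|D\|_q+K\theta^{-1}\log(2N)$. The choice $\theta^{-1}=\delta^{2\kappa}|w|+4|w|_\infty$ gives
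\begin{equation}\label{mart}
\Big\|\max_a\Big|\sum_tw_t\zeta_t(f_a)\Big|\Big\|_q\le K\log(2N)\big(\delta^{2\kappa}|w|+|w|_\infty\big).
\end{equation}
This proves \eqref{fin}.

\medskip\noindent\emph{Step 3: proof of a).}
Since $n^{-1}\sigma_{n,m}|w|\le K|w|_\infty$, we may assume $\delta\ge n^{-1/\kappa}$. Let $\delta_j=2^{-j}\delta$, and let $L$ be the first index with $\delta_L\le n^{-1/\kappa}$. Then $L\le K\log(2n)$. For $j\le L$, cover $\Fc_\delta$ by at most $K\delta_j^{-\omega}$ brackets of size $\delta_j$, with endpoints bounded by $1$. Let $\pi_jf\in\Fc_\delta$ be a fixed representative of a bracket containing $f$.

Apply \eqref{fin}, with $q'\ge2\omega/\kappa$, to the functions $\pi_0f$ and to the links $\pi_jf-\pi_{j-1}f$. Level $j$ contributes at most $K\delta_j^\kappa\sigma_{n,m}|w|+K\log(2n)|w|_\infty$. These terms sum to the asserted bound.

Finally, $|f-\pi_Lf|\le\bar f$, where $\bar f$ is the width of one of the brackets at level $L$. By \eqref{smooth},
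\[
\Big|\sum_tw_t\xi_{t,m}(f-\pi_Lf)\Big|\le\sum_t|w_t|\zeta_t(\bar f)+K\delta_L^{4\kappa}\sum_t|w_t|\Big((1+|T_t|)^\eta+\sum_{k<m}|Y_t^{[k]}|\Big).
\]
By \eqref{mart} and the choice of $L$, the maximum of the right side over these brackets has $L^q$-norm at most $K\log(2n)|w|_\infty$.

\medskip\noindent\emph{Step 4: proof of b).}
Each set $\{1,\dots,k\}$ is a disjoint union of dyadic intervals of distinct lengths. There are at most $n2^{-j}$ dyadic intervals of length $2^j$. By a) and stationarity, the norm in b) is at most
\[
K\sum_{2^j\le n}(n2^{-j})^{1/q}\big\{\delta^\kappa\sigma_{n,m}2^{j/2}+(j+1)^2\big\}.
\]
Since $q>2$, the claim follows.

\medskip\noindent\emph{Step 5: proof of c).}
Part b), applied to the class $\{(f-f')/2:f,f'\in\Fc\}$, gives asymptotic equicontinuity in $f$. Apply b) also to $\lceil1/h\rceil$ blocks of length about $hn$. In the limit, this bounds the $L^q$-norm of the oscillation over $|s-s'|\le h$ by $Kh^{1/2-1/q}$. Hence $\Kb_n$ is asymptotically tight.

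For the finite-dimensional distributions we prove the following. For each bounded $f$ and each $\delta>0$, there is a centered, stationary, finitely dependent sequence $\xi_t'$ with finite fourth moments such that
\begin{equation}\label{approx}
\Big\|\sum_tw_t(\xi_{t,2}(f)-\xi_t')\Big\|_2\le\delta|w|\qquad\text{for all finitely supported }w .
\end{equation}
By linearity in $f$ and the central limit theorem for finitely dependent sequences, this implies c).

The middle term of \eqref{dec} is already finitely dependent. Replace $\zeta_t(f)$ by its conditional expectation given $(\varepsilon_i,Z_i)_{t-M\le i\le t}$. The difference is uncorrelated at lags above $J$ and tends to zero in $L^2$ as $M\to\infty$. This settles the first term.

For the last term, let $T'$ be the linear process with coefficients $(1-j/M)_+A_j$, $j>J$. Square summability of $\Gamma_T$ means that the transfer function of $T$ belongs to $L^4$. By Fej\'er's theorem, the $L^4$-norm $\vartheta$ of the transfer function of $T-T'$ tends to zero as $M\to\infty$. We may assume $0<\vartheta\le1$. The linear process $(T',(T-T')/\vartheta)$ has a transfer function that is bounded in $L^4$, uniformly in $M$. Hence the sums of its squared coefficients and of its squared autocovariances are bounded.

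Apply Lemma \ref{l:smooth} with $m=2$ to this process and to $g(y,y')=g_f(y+\vartheta y')-g_f(y)$. We have $[g]\le K\vartheta^\eta$, because $g_f$ has four bounded derivatives. The corresponding $\chi_t(g)$ is the difference between $\chi_t(g_f)$ and the same expression formed with $T'$, and the latter is finitely dependent. This proves \eqref{approx}. \qed

\subsection{Proofs of the remaining results}

\noindent\textbf{Proof of Theorem \ref{t:main}.}
By Condition \ref{c:eq}, $\Prob(U_j(Y_0+y,Z_0)=c)=0$ for all $y$ and $c$. Integrating over $y$ shows that $U_j$ has no atoms under $\nu$. Hence $u\mapsto f_u$ is continuous in $L^1(\nu)$, and a grid of $\nu$-quantiles gives $O(\delta^{-d})$ brackets. So Theorem \ref{t:red} applies to these functions and to their differences. By \eqref{smooth}, the entries of $u\mapsto\nabla^k\varphi_u(0)$, $k=1,2$, belong to $\Db_0$. So do the paths of $u\mapsto\Kb(s,f_u)$.

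The map $\Phi$ is unchanged when its argument is composed with increasing bijections of the coordinates. Put $h_y^{-1}(u)=(h_{j,y}^{-1}(u_j))_j$. Since $\varphi_u(y)=C(h_y^{-1}(u))$, we have $\Phi(\varphi_\cdot(y))=C$ for all $y$. Differentiating at $y=0$ gives
\begin{equation}\label{zero}
\Phi_C'(\nabla\varphi_\cdot(0))=0,\qquad\text{and hence}\qquad\Phi_C'(\xi_{t,2}(f_\cdot))=\ell_t .
\end{equation}

We now use the same invariance to remove the sample mean. For later use we allow weights $M_t\ge0$ with sum $n$. Put
\[
G^M(u)=\frac1n\sum_tM_tf_u(Y_t,Z_t),\quad \bar Y=\frac1n\sum_tM_tY_t,\quad \tilde u=h^{-1}_{-\bar Y}(u),\quad \tilde G(u)=G^M(\tilde u).
\]
Then $\Phi(\tilde G)=\Phi(G^M)$ and $\varphi_{\tilde u}(y)=\varphi_u(y-\bar Y)$. In particular $\tilde u_j=\varphi_{u^{(j)}}(-\bar Y)$, so that $|\tilde u-u|\le K|\bar Y|$. The definition of $\xi_{t,2}$ and Taylor's formula give, uniformly in $u$,
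\begin{align}
\tilde G(u)&=\frac1n\sum_tM_t\xi_{t,2}(f_{\tilde u})+\varphi_u(-\bar Y)+\ip{\nabla\varphi_u(-\bar Y)}{\bar Y}\notag\\
&=C(u)+\frac1n\sum_tM_t\xi_{t,2}(f_{\tilde u})-\frac12\ip{\nabla^2\varphi_u(0)}{\bar Y\bar Y^\top}+O(|\bar Y|^3).\label{shift}
\end{align}
The last two terms together are also $O(|\bar Y|^2)$. For weights independent of the data,
\begin{equation}\label{mean}
\E|\bar Y|^2\le Kn^{-2}\,\E|M|^2\sum_{|k|<n}|\Gamma(k)| .
\end{equation}
In the rest of this proof, $M_t=1$. Then $\Phi(\tilde G)=C_n$, and $\E|\bar Y_n|^2\le K\rho_n$ by the Cauchy--Schwarz inequality.

a) Square summability gives $\sum_{|k|<n}|\Gamma(k)|=o(\sqrt n)$, so $|\bar Y_n|^2=o_\Prob(n^{-1/2})$. By \eqref{shift} and Theorem \ref{t:red} c), $\sqrt n(\tilde G-C)=\Kb_n(1,f_\cdot)+o_\Prob(1)$. The assertion follows from \eqref{delta} and \eqref{zero}, with $\Gb_C=\Phi_C'(\Kb(1,f_\cdot))$.

b) Now $n^{-1/2}=o(\rho_n)$, and $\sigma_{n,3}=o(\sigma_{n,2})$ because $\Gamma(k)\to0$. Put $Q_n=n^{-1}\sum_t(Y_tY_t^\top-\Sigma)$. For symmetric $L$,
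\[
\ip L{Q_n}=\frac2n\sum_t\ip L{Y_t^{[2]}}+\frac1n\sum_j\sum_t\ip{A_j^\top LA_j}{\varepsilon_{t-j}\varepsilon_{t-j}^\top-I_r} .
\]
The second term has $L^2$-norm at most $K|L|n^{-1/2}$. By orthogonality, the first has variance at most $K|L|^2n^{-2}\sum_{t,t'}|\Gamma(t-t')|^2\le K|L|^2\rho_n^2$. Thus $Q_n$ and $\hat\Sigma_n-\Sigma=Q_n-\bar Y_n\bar Y_n^\top$ are $O_\Prob(\rho_n)$. Theorem \ref{t:red} b) with $m=3$ gives, uniformly in $u$,
\[
\frac1n\sum_t\xi_{t,2}(f_{\tilde u})=\tfrac12\ip{\nabla^2\varphi_u(-\bar Y_n)}{Q_n}+o_\Prob(\rho_n).
\]
With \eqref{shift}, we obtain $\tilde G-C=\frac12\ip{\nabla^2\varphi_\cdot(0)}{\hat\Sigma_n-\Sigma}+o_\Prob(\rho_n)$. Now apply \eqref{delta} with $a_n=1/\rho_n$. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
For $H<3/4$, the first assertion is Theorem \ref{t:main} a). In the other cases we find the limit of $\hat\Sigma_n$. We do so jointly for finitely many blocks $nI$ of observations, as this is needed below.

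Linear and off-diagonal quadratic forms in i.i.d.\ vectors converge jointly to Wiener--It\^o integrals if their rescaled kernels converge in $L^2$. This follows by approximating the kernels by step functions; see Giraitis et al.\ (2012, Section 14.3), and Chung (2002) and D\"uker (2020) for vector processes. By \eqref{power}, the kernels of the block means converge almost everywhere. Their norms converge by the asymptotics of $\Gamma$, so they converge in $L^2$. For $H>3/4$ the same holds for the off-diagonal part of $Y_tY_t^\top$, and the diagonal part is negligible. Thus $n^{1-H}$ times the mean over $nI$ converges to $A\mu_I$. For $H>3/4$, $n^{2-2H}$ times the error of the sample covariance matrix over $nI$ converges to $AR_IA^\top$.

For $H=3/4$, squared block means are $O_\Prob(n^{-1/2})$ and hence negligible. Let $L_t$ be symmetric and constant on each block. Then $\sum_t\ip{L_t}{Y_tY_t^\top-\Sigma}$ is a centered quadratic form in the innovations. Its matrix has operator norm $O(\sum_{|k|<n}|\Gamma(k)|)=O(\sqrt n)$, and its diagonal blocks contribute $O_\Prob(\sqrt n)$. Its squared Hilbert--Schmidt norm is
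\[
\sum_{t,t'}\operatorname{tr}\{L_t\Gamma(t-t')L_{t'}\Gamma(t'-t)\}=2c_H^2\log n\sum_t|A^\top L_tA|^2+o(n\log n).
\]
After division by $\sqrt{n\log n}$, the operator norm tends to zero, and so does the largest influence of a single innovation. By the invariance principle for multilinear forms with small influences [Mossel et al.\ (2010), Theorem 3.18], we may take the innovations to be Gaussian. Diagonalizing then shows that the form is asymptotically normal, with variance twice the squared Hilbert--Schmidt norm. This gives the stated limit, with independent limits for disjoint blocks.

Finally, $G_n-C=\ip{\nabla\varphi_\cdot(0)}{\bar Y_n}+O_\Prob(\rho_n)$ by Theorem \ref{t:red} b), and $n^{1-H}\rho_n\to0$. \qed

\medskip\noindent\textbf{Proof of Proposition \ref{p:sharp}.}
a) Sufficiency is Theorem \ref{t:main} a). Suppose $\sum_k\gamma(k)^2=\infty$. By \eqref{hess}, the leading term in Theorem \ref{t:main} b) is $\psi_1(x_1)\psi_2(x_2)(\hat\Sigma_n)_{12}$. Let $\Gamma_n=(\gamma(t-t'))_{t,t'\le n}$, and let $\Pi$ be the centering matrix. The bilinear form $(\hat\Sigma_n)_{12}$ has second moment $n^{-2}|\Pi\Gamma_n\Pi|^2$, and its fourth moment is at most $K$ times the square of this. Positive definiteness gives $|\Gamma_{2n}|\le2|\Gamma_n|$, so $n\rho_n\le K|\Gamma_n|$. By the Paley--Zygmund inequality, it suffices to show that $|\Pi\Gamma_n\Pi|/|\Gamma_n|$ does not tend to zero.

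Suppose that it does. With $e=n^{-1/2}\mathbf 1$ we have $|\Pi\Gamma_ne|^2\le|\Pi\Gamma_n\Pi|\,e^\top\Gamma_ne$. Hence $|\Gamma_n-v_n\mathbf 1\mathbf 1^\top|=o(|\Gamma_n|)$, where $v_n$ is the variance of the scalar sample mean. In particular $|\Gamma_n|\sim nv_n$. Averaging the upper left quarter of $\Gamma_{2n}$ gives $v_n/v_{2n}\to1$. This contradicts the polynomial decay of $v_n$.

b) Let $Y^0$ have two independent Gaussian fractional ARIMA components with spectral density proportional to $|1-e^{i\lambda}|^{1-2H}$. With independent standard normal variables $e_t$ and a small $\theta>0$, put
\[
\Upsilon_t=\theta n^{H-3/2}\sum_{j=1}^n\sin(\pi j/n)\,e_{t-j},\qquad Y_t^\pm=Y_t^0+(\Upsilon_t,\pm\Upsilon_t).
\]
Then $\E\Upsilon_0^2=\theta^2n^{2H-2}/2$ and $\E(\Upsilon_1-\Upsilon_0)^2\le K\theta^2n^{2H-4}$, and $\Upsilon$ is $n$-dependent. Both processes $Y^\pm$ satisfy the covariance bound. They have the same margins, which we may standardize. Their copulas differ at $(\frac12,\frac12)$ by at least a constant times $\theta^2n^{2H-2}$.

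Put $s_t=\phi(t/n)\Upsilon_t$, where $\phi$ is Lipschitz, compactly supported and equal to $1$ on $[0,1]$. Let $\hat s$ be the Fourier transform of $s$, and condition on $\Upsilon$. By the Cauchy--Schwarz inequality in the frequency domain, the squared Mahalanobis distance between the laws of $(Y_t^\pm)_{t=1}^n$ and $(Y_t^0)_{t=1}^n$ is at most
\[
K\int|\hat s(\lambda)|^2|1-e^{i\lambda}|^{2H-1}d\lambda\le Kn^{1-2H}\sum_t\{s_t^2+n^2(s_t-s_{t-1})^2\}.
\]
The right side has expectation at most $K\theta^2$. For small $\theta$, the laws of the two samples are therefore within $1/2$ in total variation. The two-point argument of Le Cam gives the claim. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t:boot}.}
Let $M_t$ be the number of selected blocks that contain $t$, so that $C_n^*=\Phi(G^M)$. For large $n$, each $M_t$ is binomial with mean at most $2$. Hence $\E|M|^2\le Kn$ and $\E|M|_\infty\le Kn^{1/4}$. Also $\sum_t(\E M_t-1)^2\le Kl$.

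By \eqref{mean}, $|\bar Y|^2=o_\Prob(n^{-1/2})$. Theorem \ref{t:red} a), applied conditionally on $M$, shows that $n^{-1/2}\sum_tM_t\xi_{t,2}(f_u)$ is bounded in probability and asymptotically equicontinuous in $u$. So \eqref{shift} and \eqref{delta} give
\[
\sqrt n(C_n^*-C_n)=\Phi_C'\Big(n^{-1/2}\sum_t(M_t-1)\xi_{t,2}(f_\cdot)\Big)+o_\Prob(1).
\]
It remains to prove conditional convergence of the finite-dimensional distributions of the argument of $\Phi_C'$. Let $f$ be a linear combination of functions $f_u$. Replacing $M_t-1$ by $M_t-\E M_t$ costs $O(\sqrt{l/n})$ in $L^2$. Replacing $\xi_{t,2}(f)$ by $\xi_t'$ from \eqref{approx} costs at most $K\delta$.

Given the data, what remains is the centered and normalized sum of $n/l$ independent draws from the block sums $l^{-1/2}\sum_{t=i+1}^{i+l}\xi_t'$. These block sums are $O(l)$-dependent and have bounded fourth moments. Since $l/n\to0$, their empirical variance converges in probability to the long-run variance of $\xi'$. Their empirical fourth moment is $O_\Prob(1)$. Apply Lyapunov's theorem and let $\delta\to0$. \qed

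\medskip\noindent\textbf{Proof of Theorem \ref{t:band}.}
Let $a_n$ be $\sqrt n$, $\sqrt{n/\log n}$ or $n^{2-2H}$, according to the regime. In each case $a_l/a_n\to0$. By stationarity, Theorem \ref{t:main} applies to every block. Theorem \ref{t:red} c) and the proof of Corollary \ref{cor} show that the sequence
\[
\big(a_l(C_{I_i}-C),\ a_l(C_{I_i'}-C_{I_i''})\big)_{i\ge1}
\]
converges in its finite-dimensional distributions to a stationary sequence $(\mathbb A_i,\mathbb B_i)_{i\ge1}$. We claim that this sequence is ergodic, that $\mathbb B_1\ne0$ almost surely, and that $\|\mathbb A_1\|_\infty/\|\mathbb B_1\|_\infty$ has a continuous distribution function $\Psi$.

In the two Gaussian regimes, the pairs are i.i.d., and $\mathbb A_1$ and $\mathbb B_1$ are independent nonzero centered Gaussian processes with continuous paths. Their norms have no atoms [Tsirelson (1975)], which proves the claim.

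For $H>3/4$, we have $\mathbb A_i=\ip S{R_{[i-1,i]}}$ and $\mathbb B_i=\ip S{R_{[i-1,i-1/2]}-R_{[i-1/2,i]}}$. These are obtained by shifting the increments of $W$, so the sequence is ergodic. Choose a basis of the span of the matrices $S(u)$. Then $\mathbb A_1$ and $\mathbb B_1$ are injective linear images of two finite vectors $\mathbf a$ and $\mathbf b$, whose entries are the corresponding inner products with the basis matrices.

A nontrivial linear combination of these entries is a constant plus a double integral. Up to a term of finite rank, its kernel is $S'\mathcal K_{[0,1/2]}+S''\mathcal K_{[1/2,1]}$ with $(S',S'')\ne0$. The restriction of $\mathcal K_I$ to $I^2$ has infinite rank, because fractional integration is injective. Moreover, $\mathcal K_{[0,1/2]}$ vanishes on $[1/2,1]^2$. Hence the kernel has infinite rank.

For a double integral with eigenvalues $\lambda_j$, the characteristic function at $1$ has modulus $\prod_j(1+4\lambda_j^2)^{-1/4}$. By continuity of singular values and compactness of the unit sphere, the characteristic function of $(\mathbf a,\mathbf b)$ decays faster than any power. So $(\mathbf a,\mathbf b)$ has a density. The sets $\{\|\mathbb A_1\|_\infty=x\|\mathbb B_1\|_\infty\}$ and $\{\mathbb B_1=0\}$ correspond to Lebesgue null sets, and the claim follows.

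Now put $\mathcal T_i=\|C_{I_i}-C\|_\infty/D_{I_i}$. By stationarity, for every fixed $L$,
\[
\E\Big|\frac1N\sum_{i\le N}\ind\{\mathcal T_i\le x\}-\Psi(x)\Big|\le\E\Big|\frac1L\sum_{i\le L}\ind\{\mathcal T_i\le x\}-\Psi(x)\Big|+\frac LN .
\]
Let $n\to\infty$ and then $L\to\infty$. By the ergodic theorem, the left side tends to zero. Replacing $C$ by $C_n$ changes $\mathcal T_i$ by at most $\|C_n-C\|_\infty/D_{I_i}$. Since $a_l/a_n\to0$, the proportion of indices for which this exceeds any fixed positive number tends to zero in probability. Hence $\Psi(\hat c)\to1-\alpha$ in probability. As $\|C_n-C\|_\infty/D_{\{1,\dots,n\}}$ has the continuous limit distribution $\Psi$, the theorem follows. \qed

\section{The sequential empirical copula process}

Tests for a change in dependence use sequential versions of $\Cb_n$. The processes of R\"uschendorf (1976) and of B\"ucher and Volgushev (2013) are based on the ranks of the full sample:
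\[
\Cb_n^+(s,u)=\frac1{\sqrt n}\sum_{t\le ns}\big(\ind\{X_{tj}\le F_{nj}^-(u_j)\text{ for all }j\}-C_n(u)\big),\qquad
\Cb_n^\#(s,u)=\Cb_n^+(s,u)+\frac{\lfloor ns\rfloor}n\Cb_n(u).
\]
B\"ucher, Kojadinovic, Rohmer and Segers (2014) instead recompute the ranks in each subsample. For $0\le s\le s'\le1$ and $I=\{\lfloor ns\rfloor+1,\dots,\lfloor ns'\rfloor\}$, their process is
\[
\check\Cb_n(s,s',u)=n^{-1/2}|I|\,\{C_I(u)-C(u)\}.
\]
Under short memory all three have Gaussian limits. Under long memory they behave differently. Put $B_H(s)=s\mu_{[0,s]}$, which is a multiple of an $r$-dimensional fractional Brownian motion.

\begin{theorem}\label{t:seq}
Assume Conditions \ref{c:lin}--\ref{c:pd}.

a) Under \eqref{power}, both $n^{1/2-H}\Cb_n^+$ and $n^{1/2-H}\Cb_n^\#$ converge weakly in $\ell^\infty([0,1]^{d+1})$ to
\[
\ip{\nabla\varphi_u(0)}{A\{B_H(s)-sB_H(1)\}} .
\]

b) If $\sum_k|\Gamma(k)|^2<\infty$, then $\check\Cb_n$ converges weakly in the supremum norm to $\Gb(s',u)-\Gb(s,u)$. Here $\Gb$ is a centered Gaussian process with covariance function $(s\wedge s')\,\E\,\Gb_C(u)\Gb_C(u')$.
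\end{theorem}

\begin{proof}
a) Put $\hat u=(G_{n1}^-(u_1),\dots,G_{nd}^-(u_d))$, which converges to $u$ uniformly in probability. Theorem \ref{t:red} b) gives, uniformly in $s$ and $u$,
\[
\sqrt n\,\Cb_n^+(s,u)=\Big\langle\nabla\varphi_{\hat u}(0),\sum_{t\le ns}(Y_t-\bar Y_n)\Big\rangle+O_\Prob(n\rho_n),
\]
and $n\rho_n=o(n^H)$. The finite-dimensional distributions of $n^{-H}\sum_{t\le ns}Y_t$ converge to those of $AB_H$ by the proof of Corollary \ref{cor}. Tightness follows from $\E|\sum_{t\le k}Y_t|^2\le Kk^{2H}$ and $2H>1$. This proves the claim for $\Cb_n^+$. It carries over to $\Cb_n^\#$, because $\|C_n-C\|_\infty=O_\Prob(\rho_n)$.

b) Let $\bar Y_I$ be the mean of $Y_t$ over an interval $I\subset\{1,\dots,n\}$. We first show that
\begin{equation}\label{scan}
\max_I|I|\,|\bar Y_I|^2=o_\Prob(\sqrt n).
\end{equation}
Every interval is a disjoint union of dyadic intervals, at most two of each length. Up to a constant factor, it therefore suffices to consider dyadic $I$. Those of length below $2^{j_0}$ are negligible for fixed $j_0$, since $\max_{t\le n}|Y_t|=o_\Prob(n^{1/4})$. For the others, we use $\E|\bar Y_I|^4\le K(\E|\bar Y_I|^2)^2$ and obtain
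\[
\E\max_I|I|^2|\bar Y_I|^4\le Kn\sum_{j\ge j_0}2^{-j}\Big(\sum_{|k|<2^j}|\Gamma(k)|\Big)^2 .
\]
The series converges by Hardy's inequality. Letting $j_0\to\infty$ proves \eqref{scan}.

Now use \eqref{shift} with $M_t=n\ind\{t\in I\}/|I|$, and write $\tilde G_I$ and $\tilde u_I$ for the resulting objects. Then $C_I=\Phi(\tilde G_I)$. By \eqref{scan}, uniformly in $s$, $s'$ and $u$,
\begin{equation}\label{seq}
n^{-1/2}|I|\{\tilde G_I(u)-C(u)\}=\Kb_n(s',f_{\tilde u_I})-\Kb_n(s,f_{\tilde u_I})+o_\Prob(1).
\end{equation}
Fix $h>0$. Over intervals with $|I|\ge hn$, we have $\tilde u_I\to u$ uniformly in probability. By Theorem \ref{t:red} c), we may apply \eqref{delta} to $\tilde G_{I_n}$ for any random choice $I_n$ of such an interval. Choosing the interval with the largest remainder shows that, uniformly over $|I|\ge hn$,
\[
\check\Cb_n(s,s',\cdot)=\Phi_C'\{\Kb_n(s',f_\cdot)-\Kb_n(s,f_\cdot)\}+o_\Prob(1).
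\]

For $|I|<hn$ we use $\|\Phi(G)-C\|_\infty\le(d+1)\|G-C\|_\infty$, which follows from the Lipschitz property of $C$. By \eqref{seq} and the equicontinuity of $\Kb_n$ in $s$, both sides of the last display are uniformly negligible over these intervals, as $n\to\infty$ and then $h\to0$. The claim follows with $\Gb(s,\cdot)=\Phi_C'(\Kb(s,f_\cdot))$.
\end{proof}

This matters for change-point analysis. In Example \ref{ex} a) with $1/2<H<3/4$, the statistic $\|\Cb_n^+\|_\infty$ diverges although nothing changes, so a test with bounded critical values rejects with probability tending to one. Continuous functionals of $\check\Cb_n$ keep null limits of the same form as under short memory.

\section*{References}
\begingroup\small\parindent0pt\parskip2pt
Bai, S. and Taqqu, M.\,S. (2017). On the validity of resampling methods under long memory. \emph{Ann. Statist.} 45, 2365--2399.

Betken, A., Micali, G. and Schmidt-Hieber, J. (2025). Ordinal patterns based change points detection. arXiv:2502.03099.

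Bollerslev, T. and Mikkelsen, H.\,O. (1996). Modeling and pricing long memory in stock market volatility. \emph{J. Econometrics} 73, 151--184.

Breidt, F.\,J., Crato, N. and de Lima, P. (1998). The detection and estimation of long memory in stochastic volatility. \emph{J. Econometrics} 83, 325--348.

B\"ucher, A., Kojadinovic, I., Rohmer, T. and Segers, J. (2014). Detecting changes in cross-sectional dependence in multivariate time series. \emph{J. Multivariate Anal.} 132, 111--128.

B\"ucher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.} 42, 1598--1634.

B\"ucher, A. and Volgushev, S. (2013). Empirical and sequential empirical copula processes under serial dependence. \emph{J. Multivariate Anal.} 119, 61--70. Numbering refers to the preprint of November 2011.

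Buchsteiner, J. (2018). The function-indexed sequential empirical process under long-range dependence. \emph{Bernoulli} 24; arXiv:1603.06760.

Chung, C.-F. (2002). Sample means, sample autocovariances, and linear regression of stationary multivariate long memory processes. \emph{Econometric Theory} 18, 51--78.

Dehling, H. and Taqqu, M.\,S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.

D\"uker, M.-C. (2020). Limit theorems in the context of multivariate long-range dependence. \emph{Stochastic Process. Appl.} 130; arXiv:1704.08609.

Fermanian, J.-D., Radulovi\'c, D. and Wegkamp, M. (2004). Weak convergence of empirical copula processes. \emph{Bernoulli} 10, 847--860.

Genest, C. and Segers, J. (2010). On the covariance of the asymptotic empirical copula process. \emph{J. Multivariate Anal.} 101, 1837--1845.

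Giraitis, L., Koul, H.\,L. and Surgailis, D. (2012). \emph{Large Sample Inference for Long Memory Processes}. Imperial College Press.

Giraitis, L. and Surgailis, D. (1999). Central limit theorem for the empirical process of a linear sequence with long memory. \emph{J. Statist. Plann. Inference} 80, 81--93.

Hall, P., Jing, B.-Y. and Lahiri, S.\,N. (1998). On the sampling window method for long-range dependent data. \emph{Statist. Sinica} 8, 1189--1204.

Hannan, E.\,J. (1976). The asymptotic distribution of serial covariances. \emph{Ann. Statist.} 4, 396--399.

Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24, 992--1024.

Hosking, J.\,R.\,M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. \emph{J. Econometrics} 73, 261--284.

Ivanisvili, P., van Handel, R. and Volberg, A. (2020). Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192, 665--678.

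Koul, H.\,L. and Surgailis, D. (2010). Goodness-of-fit testing under long memory. \emph{J. Statist. Plann. Inference} 140, 3742--3753.

Kulik, R. (2009). Empirical process of long-range dependent sequences when parameters are estimated. \emph{J. Statist. Plann. Inference} 139, 287--294.

K\"unsch, H.\,R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} 17, 1217--1241.

Lahiri, S.\,N. (1993). On the moving block bootstrap under long range dependence. \emph{Statist. Probab. Lett.} 18, 405--413.

L\'evy-Leduc, C., Boistard, H., Moulines, E., Taqqu, M.\,S. and Reisen, V.\,A. (2011). Asymptotic properties of $U$-processes under long-range dependence. \emph{Ann. Statist.} 39, 1399--1426.

Marinucci, D. (2005). The empirical process for bivariate sequences with long memory. \emph{Stat. Inference Stoch. Process.} 8, 205--223.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.

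N\"u{\ss}gen, I. and Schnurr, A. (2021). Ordinal pattern dependence in the context of long-range dependence. arXiv:2105.00724.

R\"uschendorf, L. (1976). Asymptotic distributions of multivariate rank order statistics. \emph{Ann. Statist.} 4, 912--923.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. \emph{Bernoulli} 18, 764--782.

Simayi, Y. (2018). Weak convergence of the sequential empirical copula processes under long-range dependence. arXiv:1801.02364.

Sklar, A. (1959). Fonctions de r\'epartition \`a $n$ dimensions et leurs marges. \emph{Publ. Inst. Statist. Univ. Paris} 8, 229--231.

Tsirelson, B.\,S. (1975). The density of the distribution of the maximum of a Gaussian process. \emph{Theory Probab. Appl.} 20, 847--856.

van der Vaart, A.\,W. and Wellner, J.\,A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

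Wu, W.\,B. (2003). Empirical processes of long-memory sequences. \emph{Bernoulli} 9, 809--831.
\par\endgroup
\end{document}
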